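\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Radial spikes in a crime hotspot model]{A short proof of the existence and stability of radial spikes in a crime hotspot model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestycki, Mei and Wei studied radial spikes for the crime model of Short et al.\ in an interval and in a disc. We give a short proof of their three theorems: existence of the spike, its linear stability in one dimension, and its loss of stability through a Hopf bifurcation in two dimensions. The asymptotic formulas in their existence theorem need corrections, which we supply and show to be necessary. Our hypothesis on the diffusivity is weaker, and in one dimension we also cover the intermediate reaction time ratios. Existence follows from one flux estimate and Schauder's theorem. Stability is reduced, by two energy estimates, to the zeros of a scalar function.
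\end{abstract}

\maketitle

\section{Introduction}

Short et al.\ \cite{S08,SBB} model the formation of burglary hotspots by the system
\begin{equation}\label{model}
\left\{\begin{aligned}
&A_t=\ve^2\Delta A-A+PA+\alpha_0,\\
&\tau P_t=D\,\nabla\cdot\Big(\nabla P-2\frac PA\nabla A\Big)-PA+\gamma_0,
\end{aligned}\right.
\end{equation}
where $A$ is the attractiveness of a site and $P$ is the density of offenders. We pose it in a ball $B_R\subset\R^N$, $N=1,2$, with Neumann conditions and constants $\alpha_0,\gamma_0>0$. The parameter $\ve$ is small, and
\begin{equation}\label{D}
D=D_0(\ve)\,\ve^{-2N},\qquad \liminf_{\ve\to0}D_0(\ve)>0 .
\end{equation}
For the reaction time ratio we keep the standing assumption \cite[(1.2)]{BMW}:
\begin{equation}\label{tau}
\tau\ve^N=O(1).
\end{equation}

Let us recall the closest work. Kolokolnikov, Ward and Wei \cite{KWW} analyzed spikes of \eqref{model} by matched asymptotics. For $N=1$ they derived a nonlocal eigenvalue problem (NLEP), and concluded from it that there is no Hopf bifurcation when $\tau=O(\ve^{-1})$. Berestycki, Wei and Winter \cite{BWW} constructed multiple spikes in an interval by Lyapunov--Schmidt reduction. Berestycki, Mei and Wei \cite{BMW} treated the existence and stability of a radial spike for $N=1,2$ when $D_0\to\infty$. A later version of that paper is \cite{MW}; all our references are to the arXiv text \cite{BMW}.

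As in these papers, we set $V=P/A^2$. Then \eqref{model} becomes
\begin{equation}\label{AV}
\left\{\begin{aligned}
&A_t=\ve^2\Delta A-A+VA^3+\alpha_0,\\
&\tau(A^2V)_t=D\,\nabla\cdot(A^2\nabla V)-VA^3+\gamma_0,
\end{aligned}\right.
\end{equation}
again with Neumann conditions. Let $w$ be the positive radial decaying solution of $\Delta w-w+w^3=0$ in $\R^N$. The operator $L_0=\Delta-1+3w^2$ is invertible on radial functions, and we put
\begin{gather*}
M=\int_{\R^N}w^3,\qquad v_0=\Big(\frac{M}{\gamma_0|B_R|}\Big)^2,\\
z=L_0^{-1}w^2,\qquad c_0=\frac3M\int_{\R^N}z,\qquad Z=c_0w-3z .
\end{gather*}
The function $Z$ decays exponentially. For $N=1$ it equals $\frac{2\sqrt2}{\pi}w-w^2$, the correction found formally in \cite{KWW}.

Stability refers to radial perturbations, as in \cite[Section 3]{BMW}. A steady state is \emph{stable} if all eigenvalues of the linearization have negative real part, and \emph{unstable} if one has positive real part. We say that a \emph{Hopf bifurcation} occurs at $\tau_h$ if there is then a pair of eigenvalues $\pm i\omega\ne0$ which is the limit, along a sequence $\tau\downarrow\tau_h$, of eigenvalues with positive real part. The term is also used spectrally in \cite[Section 5, Claim 6]{BMW}; periodic orbits are constructed neither there nor here.

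We prove the following three theorems.

\begin{thm}\label{T1}
Let $N=1,2$ and assume \eqref{D}. For small $\ve$, system \eqref{AV} has a positive radial steady state such that, uniformly in $B_R$,
\begin{align}
A_\ve(x)&=\alpha_0+\frac{1}{\ve^N\sqrt{v_0}}\,w\Big(\frac x\ve\Big)+\alpha_0Z\Big(\frac x\ve\Big)+O(\ve),\label{Aexp}\\
V_\ve(x)&=v_0\,\ve^{2N}\Big[1+O(\ve^N)+O\Big(\frac{|\log\ve|^{N-1}}{D_0(\ve)}\Big)\Big].\label{Vexp}
\end{align}
\end{thm}

\begin{thm}\label{T2}
Let $N=2$ and assume \eqref{D}. There are constants $0<\tau_1<\tau_2$ such that, for any given $\bar\tau>\tau_2$ and all small $\ve$, the spike of Theorem \ref{T1} is stable for $0<\tau\ve^2\le\tau_1$ and unstable for $\tau_2\le\tau\ve^2\le\bar\tau$. A Hopf bifurcation occurs at some $\tau_{h,\ve}\in(\tau_1\ve^{-2},\tau_2\ve^{-2})$.
\end{thm}

\begin{thm}\label{T3}
Let $N=1$ and assume \eqref{D}. For any given $\bar\tau>0$ and all small $\ve$, the spike of Theorem \ref{T1} is stable for $0<\tau\ve\le\bar\tau$.
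\end{thm}

Theorem 1.1 of \cite{BMW} is printed without the term $Z$ and with $V_\ve=v_0\ve^N[1+O(1/D_0)]$. No steady state satisfies those estimates uniformly, and Remark \ref{sharp} shows that each of our changes is needed. The printed estimate for $A_\ve$ does follow from \eqref{Aexp} in $L^N(B_R)$, and uniformly for $|x|\ge2\ve|\log\ve|$.

The arbitrary bound $\bar\tau$ expresses \eqref{tau}, and we claim nothing beyond that regime. (For $N=1$ and $D=\infty$, an instability at $\tau\sim\ve^{-2}$ is predicted in \cite{KWW}.) Within it, Theorem \ref{T3} closes the gap between small and large $\tau\ve$ left in \cite[Theorem 1.3]{BMW}.

The proof is shorter for three reasons. First, the flux of $V$ is bounded by the total source, which removes the subdivision into logarithmic layers in \cite{BMW}. Second, the spike is found by Schauder's theorem in the maximum norm, so the solution operator for $V$ is never differentiated. Third, both stability theorems are read off from one scalar function. In one dimension a single identity replaces the eigenvalue expansions and the appendix of \cite{BMW}. We quote no theorem on NLEPs; apart from textbook tools we use only Lemma \ref{classical}.

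In Section 2 we eliminate $V$ from the stationary problem. Section 3 links the linearization to the NLEP. Sections 4, 5 and 6 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{Elimination of the second component}

Radial functions of $y$ are regarded as functions of $\rho=|y|$. The following facts are classical \cite{Kwong,Weinstein,CGNT}.

\begin{lem}\label{classical}
The function $w$ is strictly decreasing and comparable to $(1+\rho)^{(1-N)/2}e^{-\rho}$, and $|w'|\le Cw$. On the radial functions in $L^2(\R^N)$, the self-adjoint operator $L_0$ has a simple eigenvalue $\mu_0>0$ with a positive eigenfunction, and the rest of its spectrum lies in $(-\infty,0)$. If $N=1$, then $w=\sqrt2\sech y$, $L_0w^2=3w^2$, and this remaining spectrum is $(-\infty,-1]$.
\end{lem}

Put $W=\int w^2$ and $w_0=\frac12(w+y\cdot\nabla w)$. Differentiation and integration by parts give
\begin{equation}\label{id}
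L_0w=2w^3,\qquad L_0w_0=w,\qquad \int w^kw_0=\frac12\Big(1-\frac N{k+1}\Big)\int w^{k+1}.
\end{equation}
Since $z=(1-\Delta)^{-1}(3w^2z-w^2)$ and $z$ is bounded, $z$, $Z$ and their first derivatives are $O(e^{-\rho/2})$. Integrating this equation gives $3\int w^2z=W+\int z$. Hence
\begin{equation}\label{Z}
L_0(1+Z)=2c_0w^3-1,\qquad 3\int w^2(1+Z)=2c_0M .
\end{equation}

We rescale by $y=x/\ve$, $A=u/(\sqrt{v_0}\,\ve^N)$, $V=v_0\ve^{2N}v$. With $\ell=R/\ve$ and $B=B_\ell$, system \eqref{AV} reads
\begin{equation}\label{uv}
u_t=\Delta u-u+vu^3+\delta,\qquad
\theta(u^2v)_t=K\,\nabla\cdot(u^2\nabla v)-vu^3+\gamma\quad\text{in }B,
\end{equation}
where
\[
\delta=\alpha_0\sqrt{v_0}\,\ve^N,\qquad \theta=\sqrt{v_0}\,\ve^N\tau,\qquad K=\sqrt{v_0}\,D_0\,\ve^{-N-2},\qquad \gamma=M/|B| .
\]
We also write
\[
m=w+\delta,\qquad b=|\log\ve|^{N-1}/D_0,\qquad \eta=(1+b)\delta^2 .
\]
By \eqref{D}, $K\to\infty$, $b=O(|\log\ve|)$ and $\eta=O(\ve\delta)$. Note also that $\delta|B|$ is constant, so $\int_Bm\le C$.

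Fix a constant $C_1$. We call a continuous radial function $u$ on $\bar B$ \emph{admissible} if
\[
|u-w|\le C_1\delta\qquad\text{and}\qquad u\ge m/C_1 .
\]
From now on $\ve$ is small. Constants may depend on $C_1$, but not on $\ve$, $u$ or $\theta$. Following \cite{BWW,BMW}, let $v=T[u]$ solve
\[
K\,\nabla\cdot(u^2\nabla v)=vu^3-\gamma\ \text{ in }B,\qquad v'(\ell)=0 .
\]
This linear problem is coercive. Its unique solution is radial and $C^1$, and it is positive by the maximum principle. Define
\[
G\phi=3w^2\phi-\frac{3w^3}{M}\int_Bw^2\phi .
\]

\begin{lem}\label{flux}
Let $u$ be admissible, $v=T[u]$ and $J=Ku^2v'$. Then $|J|\le C$, and uniformly in $B$,
\begin{align}
v&=1-\frac3M\int_Bw^2(u-w)+O\big(\eta+b\,\delta^2/m^2\big),\label{v}\\
vu^3&=w^3+G(u-w)+O(\eta).\label{vu3}
\end{align}
\end{lem}

\begin{proof}
Integration gives $\int_Bvu^3=M$ and
\begin{equation}\label{J}
|\partial B_\rho|\,J(\rho)=\int_{B_\rho}vu^3-\gamma|B_\rho| .
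\end{equation}
Both terms on the right lie in $[0,M]$, so $|J|\le C\rho^{1-N}$.

On $B_1$ the function $u$ is bounded above and below, so $\min_{B_1}v\le C$. By \eqref{J} we have $|J|\le C(1+\max_{B_1}v)$ there, and hence $\max_{B_1}v\le C+CK^{-1}(1+\max_{B_1}v)$. Thus $v$ and $J$ are bounded on $B_1$, and $|J|\le C(1+\rho)^{1-N}$ on $B$. Because $m$ decreases,
\begin{equation}\label{osc}
|v(\rho)-v(0)|\le\frac{C}{Km(\rho)^2}\int_0^\ell(1+s)^{1-N}ds\le\frac{Cb\,\delta^2}{m(\rho)^2}.
\end{equation}

Let $\phi=u-w=O(\delta)$. Then $u^3=w^3+3w^2\phi+O(\delta^2m)$, and so
\begin{equation}\label{pre}
vu^3=v(0)(w^3+3w^2\phi)+O(\eta m).
\end{equation}
Integrating over $B$, we find $v(0)=1-\frac3M\int_Bw^2\phi+O(\eta)$. Inserting this in \eqref{osc} and \eqref{pre} gives \eqref{v} and \eqref{vu3}.
\end{proof}

\section{The limiting nonlocal eigenvalue problem}

In this section $(u,v)$ is any steady state of \eqref{uv} with $u$ admissible, and $\|\cdot\|$ is the norm of $L^2(B)$. We study radial solutions, with Neumann conditions, of
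\begin{align}
&\Delta\phi-\phi+3vu^2\phi+u^3(\psi+\sigma)=\lambda\phi,\label{E1}\\
&K\,\nabla\cdot(u^2\nabla\psi+2u\phi\nabla v)=(3u+2\theta\lambda)uv\phi+(u+\theta\lambda)u^2\psi .\label{E2}
\end{align}
For $\sigma=0$ this is the eigenvalue problem of the linearization. The constant $\sigma\in\mathbb C$ is a forcing, which will be used to detect instability.

For fixed $\ve$, the system with $\sigma=0$ defines an operator from radial Neumann $H^2\times H^2$ to radial $L^2\times L^2$. This operator is polynomial in $(\theta,\lambda)$. It is a compact perturbation of an isomorphism, so it is invertible unless $\lambda$ is an eigenvalue.

By \eqref{v}, we have $|u-w|+|uv-w|\le C(1+b)\delta$. In particular
\begin{equation}\label{conv}
u-w\to0\quad\text{and}\quad uv-w\to0\qquad\text{in the norms of }L^2(B)\text{ and }L^\infty(B).
\end{equation}
We use the weight $h=\min\{e^{3\rho/4},\delta^{-2/3}\}$, in the manner of Agmon \cite{Agmon}. Lemma \ref{classical} gives $hw\le C$ and $m^{-2/3}\le Ch$. Since $(1+b)\delta^{1/3}\le C$, it follows that
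\begin{equation}\label{h}
|\nabla h|\le\tfrac34h,\qquad hu+huv\le C,\qquad v\le Ch,\qquad u^{-2}\le C\delta^{-4/3}h .
\end{equation}

\begin{lem}\label{energy}
Let $(\phi,\psi)$ solve \eqref{E1}--\eqref{E2} with $\theta\ge0$ and $\re\lambda\ge0$. Put $n=\|h\phi\|$ and write $\psi=c+\chi$, where $c$ is constant and $\int_Bu^2\chi=0$. Then, with $C$ independent of $\lambda$ and $\sigma$,
\begin{gather}
|c|+\|u\chi\|\le Cn,\label{a}\\
(1+|\lambda|)\,n+\|h\nabla\phi\|\le C\big(\|u\phi\|+|c|+\|u\chi\|+|\sigma|\big).\label{b}
\end{gather}
If $\theta\lambda$ stays bounded as $\ve\to0$, then $\|u\chi\|=o(1)\,n$.
\end{lem}

\begin{proof}
Write $X=\|u\chi\|$, $Y=\|u\nabla\chi\|$ and $q=\theta|\lambda|$. The function $u$ is comparable to $m$, which decreases and is comparable to $1$ on $B_1$. So the Cauchy--Schwarz inequality gives
\[
u(\rho)^2|\chi(\rho)-\chi(1)|^2\le CY^2\Big|\int_1^\rho s^{1-N}ds\Big| .
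\]
Integrate over $B$ and use $X\le\|u(\chi-\chi(1))\|$. We obtain $\kappa X^2\le KY^2$ with $\kappa=K/(C\ell^2\log\ell)$. By \eqref{D},
\begin{equation}\label{kappa}
\kappa\ge\frac{\ve^{-N}}{C|\log\ve|}\to\infty,\qquad K\kappa\,\delta^{8/3}\ge\frac{\ve^{2N/3-2}}{C|\log\ve|}\to\infty .
\end{equation}

Integrating \eqref{E2} gives
\begin{equation}\label{mean}
c\int_B(u+\theta\lambda)u^2=-\int_B(3u+2\theta\lambda)uv\phi-\int_Bu^3\chi .
\end{equation}
As $\re\lambda\ge0$, the coefficient of $c$ has modulus at least $(1+q)/C$. Hence $|c|\le C(n+X)$. Testing \eqref{E2} with $\bar\chi$ gives
\[
KY^2+\int_Bu^3|\chi|^2+\theta\lambda X^2
=-2\int_B\frac{J\phi}{u}\bar\chi'-\int_B(3u+2\theta\lambda)uv\phi\bar\chi-c\int_Bu^3\bar\chi .
\]
Take moduli and use $\re\lambda\ge0$, $|J|\le C$ and \eqref{h}:
\[
KY^2+qX^2\le C\delta^{-4/3}nY+C(1+q)nX+CX^2 .
\]
By Young's inequality, $\kappa X^2\le KY^2$ and $\kappa\to\infty$, we get
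\[
X\le C\Big(\frac{\delta^{-4/3}}{\sqrt{K\kappa}}+\frac{1+q}{\kappa+q}\Big)n .
\]
With \eqref{kappa}, this proves \eqref{a} and the last assertion.

Now put $f=3vu^2\phi+u^3(\psi+\sigma)$ and test \eqref{E1} with $h^2\bar\phi$:
\[
\|h\nabla\phi\|^2+(1+\lambda)n^2=\int_Bh^2f\bar\phi-2\int_Bh\bar\phi\,\nabla h\cdot\nabla\phi .
\]
The last term has modulus at most $\frac34(\|h\nabla\phi\|^2+n^2)$. Real parts give $\|h\nabla\phi\|^2+n^2\le4\|hf\|n$, and then moduli give $|\lambda|n^2\le8\|hf\|n$. By \eqref{h}, $\|hf\|$ is bounded by the right side of \eqref{b}.
\end{proof}

For an eigenfunction, \eqref{a} shows that $n>0$, and \eqref{b} gives $(1+|\lambda|)n\le Cn$. Therefore
\begin{equation}\label{bounded}
\text{every eigenvalue with }\re\lambda\ge0\text{ satisfies }|\lambda|\le C .
\end{equation}

Let $\Pi=\{\re\lambda\ge0\}\setminus\{\mu_0\}$. For $\lambda\in\Pi$ put $w_\lambda=(L_0-\lambda)^{-1}w$, which agrees with $w_0$ at $\lambda=0$. The scalar function that decides stability is
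\begin{equation}\label{F}
F_\theta(\lambda)=M+3\lambda\int_{\R^N}w^2w_\lambda+2\theta\lambda^2\int_{\R^N}ww_\lambda .
\end{equation}
It is holomorphic near $\Pi$, and $F_\theta(0)=M\neq0$.

\begin{prop}\label{reduce}
Let $\ve_j\to0$ and $\theta_j\to\theta\in[0,\infty)$.
\begin{enumerate}
\item[(i)] If for each $j$ there is an eigenvalue with $\re\lambda\ge0$, then $F_\theta$ has a zero in $\Pi$.
\item[(ii)] If $F_\theta$ has a zero $\lambda_*\in\Pi$ with $\re\lambda_*>0$, then for all large $j$ there is an eigenvalue with positive real part.
\end{enumerate}
\end{prop}

\begin{proof}
Consider solutions $(\phi_j,\psi_j)$ with $\re\lambda_j\ge0$, $\lambda_j\to\lambda$, $\sigma_j\to\sigma$ and $n_j$ bounded. By Lemma \ref{energy}, $c_j$ and $\|\phi_j\|_{H^1(B)}$ are bounded and $\|u\chi_j\|\to0$. Along a subsequence, $c_j\to c$ and $\phi_j\to\phi\in H^1(\R^N)$ in $L^2_{\rm loc}$. By \eqref{conv} and the decay of $w$, we have $\|u\phi_j\|\to\|w\phi\|_{L^2(\R^N)}$, and we may pass to the limit in \eqref{E1} and \eqref{mean}:
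\begin{equation}\label{NLEP}
(L_0-\lambda)\phi=-(c+\sigma)w^3,\qquad c\,(M+\theta\lambda W)=-\int(3w+2\theta\lambda)w\phi .
\end{equation}
For $\sigma=0$ this is the NLEP of \cite{BMW}. If $\lambda\in\Pi$, then \eqref{id} gives $\phi=-\frac12(c+\sigma)(w+\lambda w_\lambda)$, and the second equation becomes
\begin{equation}\label{char}
(c+\sigma)F_\theta(\lambda)=-2\sigma(M+\theta\lambda W).
\end{equation}
We draw two conclusions.

(a) \emph{If $\sigma\ne0$ and $\lambda\in\Pi$, then $F_\theta(\lambda)\ne0$.} This is immediate from \eqref{char}.

(b) \emph{If $\sigma=0$ and $n_j=1$, then $\lambda\in\Pi$ and $F_\theta(\lambda)=0$.} Indeed $\phi\ne0$, since otherwise $c=0$ and the right side of \eqref{b} tends to $0$. If $\lambda=\mu_0$, pairing the first equation of \eqref{NLEP} with the positive eigenfunction gives $c=0$. Then $\phi$ is a multiple of that eigenfunction, which violates the second equation. So $\lambda\in\Pi$, $c\ne0$, and \eqref{char} applies.

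Part (i) follows from (b) and \eqref{bounded}.

For (ii), choose a closed disc $\mathcal D\subset\Pi\cap\{\re\lambda>0\}$ centred at $\lambda_*$, with no zero of $F_\theta$ on $\partial\mathcal D$. Suppose that, along a subsequence, $\mathcal D$ contains no eigenvalue. Then the problem with $\sigma=1$ has a solution that is holomorphic in $\lambda\in\mathcal D$. By the maximum principle, $\|h\phi_j(\lambda)\|$ attains its maximum over $\mathcal D$ on $\partial\mathcal D$. If these maxima were unbounded, we could divide by them, and (b) would give a zero of $F_\theta$ on $\partial\mathcal D$. So $\|h\phi_j(\lambda_*)\|$ is bounded, and (a) gives $F_\theta(\lambda_*)\ne0$, a contradiction.
\end{proof}

\section{Existence of the radial spike}

Let $\mathcal L=\Delta-1+G$, acting on radial functions on $B$.

\begin{lem}\label{linear}
For continuous radial $f$ and $g\in\R$, the problem $\mathcal L\phi=f$, $\phi'(\ell)=g$ has a unique radial solution, and $\|\phi\|_\infty\le C(\|f\|_\infty+\ell|g|)$.
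\end{lem}

\begin{proof}
Subtracting $g\rho^2/(2\ell)$, we may assume $g=0$. By the Fredholm alternative, only the estimate needs proof. If it fails, there are $\ve_j\to0$ and $\phi_j$ with $\|\phi_j\|_\infty=1$ and $\|\mathcal L\phi_j\|_\infty\to0$. A subsequence converges locally uniformly to a bounded radial solution of
\[
L_0\phi=2aw^3,\qquad a=\frac3{2M}\int_{\R^N}w^2\phi .
\]
Since $(1-\Delta)\phi=O(w^2)$, this solution decays exponentially. Hence $\phi=aw$ by \eqref{id}. Then $a=\frac32a$, so $\phi=0$ and $\|G\phi_j\|_\infty\to0$. The maximum principle for $1-\Delta$ now gives $1\le\|G\phi_j\|_\infty+\|\mathcal L\phi_j\|_\infty\to0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $U=w+\delta(1+Z)$. By \eqref{Z},
\[
\mathcal LU=Gw-w^3-\delta+O(e^{-\ell}),\qquad U'(\ell)=O(e^{-\ell/2}).
\]
For admissible $u$, define $S(u)$ as the radial Neumann solution of
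\[
\mathcal L\,S(u)=Gu-T[u]u^3-\delta .
\]
Then $u=S(u)$ exactly when $(u,T[u])$ is a steady state of \eqref{uv}. By \eqref{vu3} we have $\mathcal L(S(u)-U)=O(\eta)$, and Lemma \ref{linear} gives
\begin{equation}\label{S}
\|S(u)-U\|_\infty\le C\eta\le C\ve\delta .
\end{equation}

Let $\mathcal C$ be the set of continuous radial $u$ with $\|u-U\|_\infty\le\delta/2$. Outside a fixed ball we have $|Z|\le\frac14$, so $u\ge w+\delta/4$ there; inside it $w$ is bounded below. Thus all $u\in\mathcal C$ are admissible with a fixed $C_1$, and \eqref{S} shows that $S(\mathcal C)\subset\mathcal C$.

For fixed $\ve$, the sets $T[\mathcal C]$ and $S(\mathcal C)$ are bounded in $C^1(\bar B)$. Together with uniqueness for the two linear problems, this shows that $S$ is continuous and compact on $\mathcal C$. Schauder's theorem gives a fixed point $u$, and $(u,T[u])$ is smooth by elliptic regularity.

Since $A=\alpha_0u/\delta$, estimate \eqref{S} is \eqref{Aexp}. By \eqref{v}, \eqref{S} and \eqref{Z},
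\begin{equation}\label{vfinal}
v=1-2c_0\delta+O\big(\eta+b\,\delta^2/m^2\big)=1+O(\delta+b),
\end{equation}
which is \eqref{Vexp}.
\end{proof}

\begin{rem}\label{sharp}
Take any positive radial steady state with $A=\ve^{-N}v_0^{-1/2}w(x/\ve)+O(1)$. The maximum principle gives $u\ge\delta$, so $u$ is admissible for some $C_1$. Hence \eqref{S} and \eqref{vfinal} hold for it. This forces the power $\ve^{2N}$ in \eqref{Vexp}. It also forces the term $Z$ in \eqref{Aexp}, because $L_0Z=2c_0w^3-3w^2\not\equiv0$.

For $N=1$ we have $c_0=2\sqrt2/\pi\neq0$, so the term $O(\ve^N)$ in \eqref{Vexp} cannot be dropped. For $N=2$ and $\sqrt\ell\le\rho\le\ell/2$, formulas \eqref{J} and \eqref{pre} give $2\pi\rho J\ge M/2$, while $Ku^2\le CD_0$. Thus $v(\ell/2)-v(\sqrt\ell)\ge|\log\ve|/(CD_0)$, and the logarithm cannot be dropped.
\end{rem}

\section{Stability of the spike in two dimensions}

Let $N=2$. By \eqref{id} and $\int w_0L_0w=\int wL_0w_0$,
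\begin{equation}\label{id2}
\int ww_0=0,\qquad\int w^2w_0=\frac M6,\qquad\int w^4=2W .
\end{equation}
For complex radial $\phi\in H^1(\R^2)$ let
\[
Q(\phi)=\int\big(3w^2|\phi|^2-|\nabla\phi|^2-|\phi|^2\big)
\]
be the quadratic form of $L_0$. By Lemma \ref{classical}, $Q$ is not positive definite on any two-dimensional subspace.

We locate the zeros of $F_\theta$ in three claims. Claim 2 is a special case of a theorem of Wei and Zhang \cite{WZ}, which \cite{BMW} quotes; we prove it directly. The use of $Q$ together with $w$ and $w_0$ goes back to Wei \cite{Wei}, and the sign of $\int w^2L_0^{-1}w^2$ already plays a role in \cite{WZ}. The scaling in Claim 3 is that of \cite{BMW}.

\medskip\noindent\textbf{Claim 1.} \emph{If $\int w^2\phi=0$, then $Q(\phi)\le0$.}

\begin{proof}
Recall that $L_0z=w^2$. By \eqref{id} and \eqref{id2}, $\int wz=M/6$ and $\int w^3z=M/2$. So the set $\{\rho:z(\rho)>0\}$ is not empty. We count its components as in Courant's nodal theorem. Each component $I$ gives $Q(z1_I)=\int w^2z1_I>0$, and different components give $Q$-orthogonal functions. Hence there is only one, with endpoints $0\le\rho_1<\rho_2\le\infty$.

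Put $a_i=w(\rho_i)$, where $w(\infty)=0$. Since $w$ decreases, $z\,(w-a_1)(w-a_2)\le0$ everywhere. Multiplying by $w$ and integrating, we get
\[
(a_1+a_2)\int w^2z\ge\int w^3z+a_1a_2\int wz>0 .
\]
Thus $Q(z)=\int w^2z>0$. A function with $\int w^2\phi=0$ is $Q$-orthogonal to $z$, so it cannot also have $Q(\phi)>0$.
\end{proof}

\noindent\textbf{Claim 2.} \emph{$F_0$ has no zero in $\Pi$.}

\begin{proof}
Suppose $F_0(\lambda)=0$, so that $\lambda\ne0$. Then $\zeta=\lambda w_\lambda$ satisfies
\[
L_0\zeta=\lambda(\zeta+w),\qquad\int w^2\zeta=-\frac M3 .
\]
Put $p=\re\int w\zeta$. By \eqref{id2}, both $\zeta+\frac12w-w_0$ and $\zeta+2w_0$ are orthogonal to $w^2$, and $Q(\frac12w-w_0)=Q(w_0)=0$. Claim 1 therefore gives
\begin{align*}
0&\ge Q(\zeta+\tfrac12w-w_0)=\re\int(\bar\zeta+w)L_0\zeta-2p=\re\lambda\int|\zeta+w|^2-2p,\\
0&\ge Q(\zeta+2w_0)=Q(\zeta)+4p .
\end{align*}
The first line gives $p\ge0$, and then the second gives $Q(\zeta)\le0$. Now multiply the equation for $\zeta$ by $\bar\zeta/\lambda$, integrate, and take real parts:
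\[
\int|\zeta|^2+p=Q(\zeta)\re(1/\lambda)\le0 .
\]
Hence $\zeta=0$, which contradicts $\int w^2\zeta=-M/3$.
\end{proof}

\noindent\textbf{Claim 3.} \emph{For all large $\theta$, $F_\theta$ has a zero in $\Pi$ with positive real part.}

\begin{proof}
Near $\lambda=0$ we have $w_\lambda=w_0+\lambda L_0^{-1}w_0+O(\lambda^2)$ in $L^2$. By \eqref{id2}, $\int ww_\lambda=\lambda\int w_0^2+O(\lambda^2)$. So, as $\theta\to\infty$,
\[
F_\theta(\theta^{-1/3}\xi)\to M+2\xi^3\int w_0^2
\]
locally uniformly in $\xi\in\mathbb C$. The limit has zeros of argument $\pm\pi/3$, and Hurwitz's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Recall that $\theta=\sqrt{v_0}\,\ve^2\tau$. There is $\theta_1>0$ such that the spike is stable for $\theta\le\theta_1$ and small $\ve$. Otherwise Proposition \ref{reduce}(i), applied with $\theta_j\to0$, would contradict Claim 2.

Choose $\theta_2>\theta_1$ so that Claim 3 holds for $\theta\ge\theta_2$. Given $\bar\theta>\theta_2$, the spike is unstable for all $\theta\in[\theta_2,\bar\theta]$ once $\ve$ is small. Otherwise we could find $\ve_j\to0$ and convergent $\theta_j\in[\theta_2,\bar\theta]$ contradicting Proposition \ref{reduce}(ii).

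Fix such an $\ve$. We finish by continuation, as in \cite{Dancer,BMW}. By \eqref{bounded} and the analytic Fredholm theorem, the eigenvalues are isolated. Each persists under small changes of $\theta$, by the maximum principle applied to the inverse operator on a small disc around it. So the set of unstable $\theta$ is open, and its infimum $\theta_h\in[\theta_1,\theta_2)$ does not belong to it.

Take unstable values $\theta\downarrow\theta_h$. By \eqref{bounded}, a subsequence of the corresponding eigenvalues with positive real part converges. The limit is an eigenvalue at $\theta_h$, because invertibility is an open condition. It must have the form $i\omega$, and so $\theta_h>\theta_1$. For $\lambda=0$ the problem does not involve $\theta$, and $0$ is not an eigenvalue at $\theta_1$. Hence $\omega\ne0$. The coefficients are real, so the same holds for $-i\omega$.
\end{proof}

\section{Stability of the spike in one dimension}

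Let $N=1$. We use the identity $L_0w^2=3w^2$, as in \cite{KWW}, and the spectral measure of $L_0$. For spectral representations of NLEPs whose nonlocal coefficient is constant, see \cite{CKW} and the references there.

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{reduce}(i), it suffices to show that $F_\theta$ has no zero in $\Pi$ for any $\theta\ge0$. Since $F_\theta(0)=M$, we may take $\lambda\ne0$.

By Lemma \ref{classical}, $\int w^2w_\lambda=M/(3-\lambda)$. Also, the normalized spectral measure $\varpi$ of $w$ is a probability measure on $\{3\}\cup(-\infty,-1]$. Hence
\[
H(\lambda):=\frac{3-\lambda}W\int ww_\lambda=\int\frac{3-\lambda}{\mu-\lambda}\,d\varpi(\mu)=1-\int_{\mu\le-1}\frac{3-\mu}{\lambda-\mu}\,d\varpi(\mu).
\]
By \eqref{id}, $H(0)=\frac34$. So, with $s=-\mu$, the measure $d\nu=4(3+s)s^{-1}d\varpi$ is a probability measure on $s\ge1$, and
\[
H(\lambda)=\frac14\int\frac{4\lambda+3s}{\lambda+s}\,d\nu(s).
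\]
Substituting in \eqref{F} gives
\begin{equation}\label{positive}
\frac{(3-\lambda)F_\theta(\lambda)}{\lambda(2\lambda+3)}=\frac M\lambda+\frac{\theta W}2\int\frac{\lambda(4\lambda+3s)}{(2\lambda+3)(\lambda+s)}\,d\nu(s).
\end{equation}
The reciprocal of the integrand is
\[
\frac12+\frac1\lambda+\frac{s-2}{2(4\lambda+3s)} .
\]
For $\re\lambda\ge0$ and $s\ge1$ the last term has modulus at most $\frac16$. So the reciprocal has positive real part, and therefore so does the integrand. The right side of \eqref{positive} thus has positive real part if $\theta>0$, and it equals $M/\lambda$ if $\theta=0$. In neither case does it vanish.
\end{proof}

\end{document}
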